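\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Om}{\Omega}
\newcommand{\image}{\operatorname{image}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\CMa}{\operatorname{CM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$T$-split extensions and associated graded modules]{A short proof of Puthenpurakal's theorem on $T$-split extensions and Cohen-Macaulay associated graded modules}
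\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M, N$ be maximal Cohen-Macaulay modules over a Henselian Cohen-Macaulay local ring $A$, both with Cohen-Macaulay associated graded modules. Puthenpurakal proved that if only $h$ such modules have multiplicity $e(M)+e(N)$, then $\m^h$ kills the module of $T$-split extensions of $M$ by $N$, and $\Ext^1_A(M,N)$ has finite length. We give a short, self-contained proof, based on the fact that the connecting maps of Tor depend linearly on the extension. The proof does not need $A$ to be Henselian, gives the exponent $h-1$, and applies to the powers of any $\m$-primary ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d \geq 1$, and write $\CMa(A)$ for its category of maximal Cohen-Macaulay (MCM) modules. For an $A$-module $M$ let $e(M)$ be its multiplicity and let $G(M) = \bigoplus_{n \geq 0}\m^nM/\m^{n+1}M$. Huneke and Leuschke \cite[Theorem 1]{HL} showed that if $M, N$ are MCM and $\Ext^1_A(M,N)$ has infinite length, then infinitely many MCM modules have multiplicity $e(M)+e(N)$. Puthenpurakal \cite{P} proved the analogue for MCM modules with Cohen-Macaulay associated graded modules. The obstacle is that this class need not be closed under extensions, so he restricted attention to the following ones.

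\begin{definition}[\cite{P}]\label{def}
For $M \in \CMa(A)$ put
\[
e^T_A(M) = \lim_{n \rt \infty}\frac{(d-1)!}{n^{d-1}}\,\ell\bigl(\Tor^A_1(M, A/\m^{n+1})\bigr).
\]
An exact sequence $s \colon 0 \rt N \rt E \rt M \rt 0$ in $\CMa(A)$ is \emph{$T$-split} if $e^T_A(E) = e^T_A(M) + e^T_A(N)$. The classes of these sequences form a subset $T_A(M,N)$ of $\Ext^1_A(M,N)$.
\end{definition}

Our aim is a simple proof of the main theorem of \cite{P}, in a slightly stronger form.

\begin{theorem}\label{main}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d \geq 1$. Let $M, N \in \CMa(A)$ have Cohen-Macaulay associated graded modules. Assume that the modules $D \in \CMa(A)$ with $G(D)$ Cohen-Macaulay and $e(D) = e(M)+e(N)$ form a finite number $h$ of isomorphism classes. Then
\[
\m^{h-1}\,T_A(M,N) = 0,
\]
and both $T_A(M,N)$ and $\Ext^1_A(M,N)$ have finite length.
\end{theorem}

In \cite[Theorems 1.8 and 7.1]{P} the ring is also assumed Henselian and the exponent is $h$. We prove as well the results on which the theorem rests, namely \cite[Theorems 1.4 and 1.5]{P} and \cite[Lemma 1.7]{P}.

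\begin{theorem}\label{functor}
$T_A$ is a sub-functor of $\Ext^1_A(-,-)$ on $\CMa(A)$, with values in $A$-modules. For all $M, N \in \CMa(A)$ there is an integer $c$ with $\m^c\Ext^1_A(M,N) \subseteq T_A(M,N)$. Hence $\Ext^1_A(M,N)/T_A(M,N)$ has finite length.
\end{theorem}

\begin{lemma}\label{basic}
Let $0 \rt N \rt E \rt M \rt 0$ be $T$-split, with $G(N)$ Cohen-Macaulay. Then $0 \rt G(N) \rt G(E) \rt G(M) \rt 0$ is exact. Consequently $G(E)$ is Cohen-Macaulay whenever $G(M)$ is.
\end{lemma}

\emph{Earlier proofs.} The argument in \cite{P} has four steps.
\begin{enumerate}[\rm (1)]
\item The sub-functor property is reduced to dimension one by superficial elements.
\item The finite length of $\Ext^1_A/T_A$ comes from a descent argument in dimension one. This is followed by induction on $d$, after a base change to an uncountable residue field.
\item Lemma \ref{basic} needs another induction on $d$. It uses the local cohomology and associated primes of $\bigoplus_n N/\m^{n+1}N$, a non-finite module over the Rees algebra.
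\item The last step follows \cite{HL}, which relies on Miyata's splitting theorem \cite{Mi}.
\end{enumerate}
Dao, Dey and Dutta \cite{DDD} later obtained the sub-functor property from a general theorem on subadditive functions on exact categories. Mishra and Puthenpurakal \cite{MP} carried the four steps over to integral closure filtrations, by the same methods.

\emph{The method.} We replace all four steps by the study of one object, the kernel $K_i(s,X)$ of $\Tor^A_i(N,X) \rt \Tor^A_i(E,X)$. It is the image of a map that is linear in $s$. An extension is $T$-split exactly when $K_0$ and $K_1$ have length $o(n^{d-1})$ for $X = A/\m^{n+1}$. From this description step (1) is immediate, step (2) is the Artin-Rees lemma, and step (3) is the unmixedness of $G(N)$. Step (4) is Nakayama's lemma applied to $K_0(s,X)$ for one suitable $X$. There is no induction on dimension, no superficial element and no change of ring.

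Several ideas are borrowed. The chain of extensions $r_1\cdots r_js$ in step (4) is that of \cite{HL}. Comparing middle terms by lengths is the idea behind the usual proof of Miyata's theorem. Striuli \cite{St} generalized that theorem, and studied the reduction modulo $I$ of extensions in $I\Ext^1_A(M,N)$. Defining sub-functors of Ext by the exactness of a functor is classical, see \cite{AS} and \cite[Section 4]{DDD}.

Section two collects standard facts and introduces $K_i(s,X)$. Sections three, four and five prove Theorem \ref{functor}, Lemma \ref{basic} and Theorem \ref{main} respectively. Section six, which is not needed for the proof, records some consequences.

\section{Preliminaries}

All $A$-modules are finitely generated, $\ell$ denotes length, and the zero module counts as Cohen-Macaulay. We put $A_n = A/\m^{n+1}$. The middle term of $s \in \Ext^1_A(M,N)$ is denoted $E_s$.

\begin{point}\label{standard}
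Besides the Artin-Rees lemma and Krull's intersection theorem \cite[Theorems 8.5 and 8.10]{Mat}, we use the following textbook facts.
\begin{enumerate}[\rm (a)]
\item For large $n$, $\ell(Y \otimes A_n)$ is a polynomial in $n$ of degree at most $d$. Its coefficient of $n^d$ is additive on short exact sequences \cite[Theorem 14.6]{Mat}, and equals $e(Y)/d!$ if $Y$ is MCM. Also $\dim G(Y) = \dim Y$.
\item In a short exact sequence of finite $A$-modules, or of finite graded $G(A)$-modules, the depth of the middle term is at least the minimum of the other two depths \cite[Proposition 1.2.9]{BH}.
\item Every associated prime $P$ of a $d$-dimensional Cohen-Macaulay graded $G(A)$-module has $\dim G(A)/P = d$ \cite[Theorem 2.1.2]{BH}. So a non-zero graded submodule $W$ has dimension $d$, and for large $n$ the length $\ell(W_n)$ is a non-zero polynomial of degree $d-1$ \cite[Theorem 4.1.3]{BH}.
\end{enumerate}
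\end{point}

\begin{point}\label{tor}
Let $0 \rt \Om \rt F \rt Y \rt 0$ be exact with $F$ free. Then
\[
\Tor^A_1(Y,A_n) \cong \ker(\Om \otimes A_n \rt F \otimes A_n) = (\Om \cap \m^{n+1}F)/\m^{n+1}\Om.
\]
This module has length $\ell(\Om \otimes A_n) - \ell(F \otimes A_n) + \ell(Y \otimes A_n)$. By \ref{standard}(a) that is eventually a polynomial of degree at most $d-1$, so the limit in Definition \ref{def} exists.

By the Artin-Rees lemma there is $c$ with $\m^c(\Om \cap \m^{n+1}F) \subseteq \m^{n+1}\Om$ for all $n \geq 0$. Thus \emph{a single power $\m^c$ kills $\Tor^A_1(Y,A_n)$ for every $n$.}
\end{point}

\begin{point}
Let $s \in \Ext^1_A(M,N)$ and let $X$ be an $A$-module of finite length. Write
\[
\partial_i(s,X) \colon \Tor^A_{i+1}(M,X) \rt \Tor^A_i(N,X)
\]
for the connecting map, and put
\[
K_i(s,X) = \image \partial_i(s,X) = \ker\bigl(\Tor^A_i(N,X) \rt \Tor^A_i(E_s,X)\bigr).
\]
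Counting lengths in the long exact sequence gives
\begin{gather}
\ell(M \otimes X) + \ell(N \otimes X) - \ell(E_s \otimes X) = \ell K_0(s,X), \label{zero}\\
\begin{split}
\ell\Tor^A_1(M,X) + \ell\Tor^A_1(N,X) &- \ell\Tor^A_1(E_s,X) \\
&= \ell K_0(s,X) + \ell K_1(s,X).
\end{split}\label{one}
\end{gather}
Connecting maps are natural. So for the push-out along $f \colon N \rt N'$ and the pull-back along $g \colon M' \rt M$ we have
\begin{equation}\label{natural}
\partial_i(f_*g^*s,X) = \Tor^A_i(f,X) \circ \partial_i(s,X) \circ \Tor^A_{i+1}(g,X).
\end{equation}
\end{point}

\begin{lemma}\label{linear}
The map $s \mapsto \partial_i(s,X)$ is $A$-linear. Hence for $r \in A$ and $s, s' \in \Ext^1_A(M,N)$,
\[
K_i(rs,X) = rK_i(s,X) \quad \text{and} \quad K_i(s+s',X) \subseteq K_i(s,X) + K_i(s',X).
\]
\end{lemma}

\begin{proof}
Fix $\sigma \colon 0 \rt \Om \rt F \rt M \rt 0$ with $F$ free. The map $f \mapsto f_*\sigma$ from $\Hom_A(\Om,N)$ to $\Ext^1_A(M,N)$ is $A$-linear and onto. By \eqref{natural} we have $\partial_i(f_*\sigma,X) = \Tor^A_i(f,X) \circ \partial_i(\sigma,X)$, which is $A$-linear in $f$.
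\end{proof}

\section{The sub-functor $T_A$}

Let $M, N \in \CMa(A)$. By \ref{standard}(b) every $E_s$ is MCM. Take $X = A_n$ in \eqref{one}, divide by $n^{d-1}$ and let $n \rt \infty$. Since lengths are non-negative, we obtain
\begin{equation}\label{criterion}
s \in T_A(M,N) \iff \ell K_i(s,A_n) = o(n^{d-1}) \ \text{ for } i = 0,1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{functor}]
By Lemma \ref{linear}, the growth condition in \eqref{criterion} holds for $s = 0$ and is preserved by sums and scalar multiples. So $T_A(M,N)$ is a submodule. By \eqref{natural} we have $\ell K_i(f_*g^*s,A_n) \leq \ell K_i(s,A_n)$. So $T_A$ is a sub-functor.

By \ref{tor} there is $c$ such that $\m^c$ kills $\Tor^A_1(M \oplus N,A_n)$ for all $n$. For any $s \in \Ext^1_A(M,N)$, the module $K_0(s,A_n)$ is a quotient of $\Tor^A_1(M,A_n)$, and $K_1(s,A_n)$ is a submodule of $\Tor^A_1(N,A_n)$. Hence for $r \in \m^c$ and $i = 0,1$,
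\[
K_i(rs,A_n) = rK_i(s,A_n) = 0 \quad \text{for all } n.
\]
By \eqref{criterion} we get $rs \in T_A(M,N)$. Thus $\m^c\Ext^1_A(M,N) \subseteq T_A(M,N)$.
\end{proof}

\section{The basic lemma}

\begin{proof}[Proof of Lemma \ref{basic}]
Call the sequence $s$ and regard $N$ as a submodule of $E$. Let $W$ be the kernel of $G(N) \rt G(E)$. Then
\[
W_n = \frac{\m^nN \cap \m^{n+1}E}{\m^{n+1}N} \subseteq \frac{N \cap \m^{n+1}E}{\m^{n+1}N} = K_0(s,A_n).
\]
So $\ell(W_n) = o(n^{d-1})$ by \eqref{criterion}. As $G(N)$ is Cohen-Macaulay, \ref{standard}(c) forces $W = 0$. That is, $\m^nN \cap \m^{n+1}E = \m^{n+1}N$ for all $n$.

It follows that $N \cap \m^nE = \m^nN$ for all $n$. Indeed this is trivial for $n = 0$, and if it holds for $n$ then $N \cap \m^{n+1}E = \m^nN \cap \m^{n+1}E = \m^{n+1}N$. Therefore all the sequences
\[
0 \rt \m^nN \rt \m^nE \rt \m^nM \rt 0
\]
are exact. The snake lemma, applied to two consecutive ones, shows that $0 \rt G(N) \rt G(E) \rt G(M) \rt 0$ is exact. If $G(M)$ is also Cohen-Macaulay, then $\depth G(E) \geq d$ by \ref{standard}(b), so $G(E)$ is Cohen-Macaulay.
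\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that $K_0$ detects non-zero extensions. This is a local form of the fact that a pure exact sequence ending in a finitely presented module splits.

\begin{lemma}\label{detect}
If $0 \neq s \in \Ext^1_A(M,N)$, then $K_0(s,X) \neq 0$ for some module $X$ of finite length.
\end{lemma}

\begin{proof}
Take a finite free presentation $F_1 \rt F_0 \rt M \rt 0$ and put $C = \coker(F_0^* \rt F_1^*)$, where $(-)^* = \Hom_A(-,A)$. For every module $Y$ we have, naturally in $Y$,
\[
\Ext^1_A(M,Y) \subseteq \coker\bigl(\Hom_A(F_0,Y) \rt \Hom_A(F_1,Y)\bigr) = Y \otimes C.
\]
The class $s$ is the image of $1_M$ under the connecting map $\Hom_A(M,M) \rt \Ext^1_A(M,N)$, so it maps to zero in $\Ext^1_A(M,E_s)$. Thus $s$ is a non-zero element of the kernel of $N \otimes C \rt E_s \otimes C$. By Krull's theorem $s \notin \m^n(N \otimes C)$ for some $n$. Put $X = C/\m^nC$. The image of $s$ in $N \otimes X$ is then a non-zero element of $K_0(s,X)$.
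\end{proof}

\begin{proposition}\label{count}
Let $V$ be a submodule of $\Ext^1_A(M,N)$. If the modules $E_s$ with $s \in V$ form at most $h$ isomorphism classes, then $\m^{h-1}V = 0$.
\end{proposition}

\begin{proof}
Suppose that $r_1\cdots r_{h-1}s \neq 0$ with $s \in V$ and $r_1,\ldots,r_{h-1} \in \m$. Put $r_h = 0$ and $s_j = r_1\cdots r_js$ for $0 \leq j \leq h$, so that $s_0 = s$. By Lemma \ref{detect} we can choose $X$ of finite length with $K_0(s_{h-1},X) \neq 0$. By Lemma \ref{linear}, $K_0(s_j,X) = r_jK_0(s_{j-1},X)$. Nakayama's lemma now gives
\[
K_0(s_0,X) \supsetneq K_0(s_1,X) \supsetneq \cdots \supsetneq K_0(s_{h-1},X) \supsetneq K_0(s_h,X) = 0.
\]
By \eqref{zero}, the $h+1$ modules $E_{s_j} \otimes X$ have distinct lengths. So the $E_{s_j}$ are pairwise non-isomorphic, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s \in T_A(M,N)$. By \ref{standard}, $E_s$ is MCM of multiplicity $e(M)+e(N)$. By Lemma \ref{basic}, $G(E_s)$ is Cohen-Macaulay. So $E_s$ lies in one of the $h$ given classes. Since $T_A(M,N)$ is a submodule by Theorem \ref{functor}, Proposition \ref{count} gives $\m^{h-1}T_A(M,N) = 0$. With $c$ as in Theorem \ref{functor} we get $\m^{c+h-1}\Ext^1_A(M,N) = 0$. Both modules are finitely generated, so both have finite length.
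\end{proof}

\section{Weak Brauer-Thrall II and $\m$-primary ideals}

In \cite{P} the theorem is applied to particular pairs $M, N$ in the following form. We do not revisit the construction of those pairs.

\begin{corollary}\label{BT}
Let $M, N \in \CMa(A)$ have Cohen-Macaulay associated graded modules, and assume $\dim \Ext^1_A(M,N) > 0$. Then there are infinitely many non-isomorphic indecomposable MCM modules $Y$ with $G(Y)$ Cohen-Macaulay and $e(Y) \leq e(M)+e(N)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} there are infinitely many non-isomorphic MCM modules $D$ with $G(D)$ Cohen-Macaulay and $e(D) = e(M)+e(N)$. Each is a direct sum of at most $e(M)+e(N)$ indecomposable MCM modules $Y$. Each $G(Y)$ is a direct summand of $G(D)$, hence Cohen-Macaulay. Finitely many such $Y$ would yield only finitely many $D$.
\end{proof}

\begin{remark}
By Lemma \ref{basic}, each $E_s$ in the proof of Theorem \ref{main} has the same Hilbert series as $M \oplus N$. So it is enough to count the modules $D$ with that Hilbert series. This gives the versions for Ulrich modules and for modules of minimal multiplicity in \cite[Theorems 7.3 and 7.4]{P}. Such modules have Cohen-Macaulay associated graded modules, and among MCM modules they are those whose Hilbert series has numerator of degree $0$, respectively at most $1$.
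\end{remark}

\begin{remark}
Let $I$ be an $\m$-primary ideal, and define $G$, $e$, $e^T_A$ and $A_n$ using the powers of $I$. Then $e^T_A$ can vanish on non-free modules, and for this reason the method of \cite{P} was not applied to $I$; see \cite[Remark 3.2]{P}. Our argument never uses the non-vanishing of $e^T_A$. Sections two to four are valid as written with $I$ in place of $\m$, while Lemma \ref{detect} and Proposition \ref{count} do not involve the filtration. Hence Theorems \ref{main} and \ref{functor}, Lemma \ref{basic} and Corollary \ref{BT} all hold for the $I$-adic filtration.
\end{remark}

\end{document}
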